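\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\G}{\Gamma}
\newcommand{\Gb}{\overline\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\vep}{\varepsilon}
\newcommand{\bk}{\backslash}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title[Residues of modular symbols]{Residues of modular symbols at individual denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two partial forms of the Mazur--Rubin conjecture that modular symbols with one large denominator equidistribute modulo a prime. For a fixed modulus and any $q$, we obtain a power saving in $H$ at all but $O(H^{1-\delta})$ of the denominators $q,2q,\dots,Hq$, however small $H$ is compared to $q$. For every large prime denominator, we obtain equidistribution, to any given accuracy, modulo all but $O(\sqrt{\log P})$ of the primes up to $P$.
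\end{abstract}
\maketitle
\tableofcontents

\section{Statements}

This note concerns the residues of the modular symbols $[a/c]$ when the denominator $c$ is held fixed.

Let $E/\Q$ be an elliptic curve of conductor $N$, with newform $f$. Let $I(z)$ be the real part of
$$
\frac{2\pi i}{\Omega}\int_{i\infty}^{z}f(\tau)\,d\tau .
$$
(Everything below applies equally to the imaginary part.) By the Manin--Drinfeld theorem, we may choose $\Omega>0$ so that $[r]:=I(r)$ is an integer for every cusp $r\in\bP^1(\Q)$. We have
\begin{equation}\label{eq:period}
I(\g z)\ =\ I(z)+\lambda(\g),\qquad \g\in\G_0(N),
\end{equation}
where $\lambda:\G_0(N)\to\Z$ is a nonzero homomorphism which kills parabolic elements. Write $\lambda(\G_1(N))=B\Z$ with $B\ge1$. Modulo a prime dividing $B$, the symbol $[r]$ depends only on the $\G_1(N)$-class of $r$, so we only consider moduli $m$ coprime to $B$. The discrepancy at the denominator $c$ is
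$$
\Delta_m(c)\ :=\ \sum_{x\bmod m}\left|\frac{\#\{a\in(\Z/c\Z)^\times:\ [a/c]\equiv x \bmod m\}}{\varphi(c)}-\frac1m\right| .
$$
Mazur and Rubin conjectured that $\Delta_p(c)\to0$ as $c\to\infty$, under certain conditions on the prime $p$; see \cite[Conjecture B]{LS} and \cite[\S1.3]{HY}. (Their normalization changes $[r]$ by a rational factor.)

\begin{thm}\label{thm:1}
Let $m$ be coprime to $B$. There is a $\delta>0$ such that, for all integers $q,H\ge1$, we have
$$
\Delta_m(qh)\ \ll\ \frac{q}{\varphi(q)}\,H^{-\delta}
$$
for all but $O(H^{1-\delta})$ of the integers $1\le h\le H$. The exponent $\delta$ and the implied constants do not depend on $q$ or $H$.
\end{thm}

The conjecture is known on average over all denominators $c\le X$, by Lee--Sun \cite{LS} and Constantinescu--Nordentoft \cite{CN}. The latter paper also treats individual denominators in certain Eisenstein cases. The main point of Theorem~\ref{thm:1} is its uniformity in $q$. For example, given $\vep>0$, every prime power $q$ has a multiple $qh$ with $h=O_\vep(1)$ and $\Delta_m(qh)<\vep$.

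If we allow the modulus to vary, then no multiplier is needed. Put $e(x)=e^{2\pi ix}$ and
$$
\rho_c(\theta)\ :=\ \frac1{\varphi(c)}\sum_{a\in(\Z/c\Z)^\times}e\big(\theta\,[a/c]\big).
$$
By Cauchy--Schwarz and Parseval,
\begin{equation}\label{eq:disc}
\Delta_m(c)^2\ \le\ \sum_{j=1}^{m-1}|\rho_c(j/m)|^2 .
\end{equation}

\begin{thm}\label{thm:2}
For every $P\ge2$ and every prime $q\ge q_0(P)$, we have
$$
\sum_{\substack{2\le m\le P\\ (m,B)=1}}\ \sum_{\substack{1\le j<m\\ (j,m)=1}}|\rho_q(j/m)|^2\ \ll\ \sqrt{\log P},
$$
with implied constant independent of $P$ and $q$. In particular, $\Delta_p(q)\le\vep$ for all but $O(\vep^{-2}\sqrt{\log P})$ of the primes $p\le P$ not dividing $B$.
\end{thm}

Taking $P=p$ gives a statement with no exceptions: for each prime $p\nmid B$ and every large prime $q$, the symbols $[a/q]$ occupy $\gg p/\sqrt{\log p}$ classes modulo $p$.

The closest results for a single denominator are those of Kim--Lee \cite{KL} and He--Yan \cite{HY}. The first paper proves that $[a/c]/\sqrt{\log c}$ is asymptotically Gaussian, a statement at too coarse a scale to see residues. The second proves that every admissible residue occurs when $c$ is a high power of a fixed prime, and leaves the frequencies as a conjecture.

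We do not prove the full Mazur--Rubin conjecture. Our theorems do not identify the exceptional $h$ or $p$, and the case of a given $p$ and all large $c$ remains open.

\section{Proofs}

Theorem~\ref{thm:1} is a special case of a statement about the cusps of an arbitrary finite-index subgroup. To prove it, we write the multiplier $h$ as a bilinear form, as is done for denominators in \cite{BK}. We then apply Cauchy--Schwarz with one variable very short, in the manner of \cite{Kat,BSZ}. The coefficients of the form are vectors indexed by the Hecke cosets of determinant $-q$, and the uniformity in $q$ comes from \cite{BV}. Theorem~\ref{thm:2} is proved separately in \S\ref{sec:single}.

Let $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, and let $\G(M)$ denote the principal congruence subgroup of $\SL_2(\Z)$ of level $M$. Fix a finite-index subgroup $\G<\SL_2(\Z)$ containing $T$. Let $\Gb$ be the smallest congruence subgroup containing $\G$, so that $\Gb=\G\cdot\G(M)$ for all sufficiently divisible $M$. Let $u:\bP^1(\Q)\to\C$ be $\G$-invariant, with $|u|\le1$, and assume that
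\begin{equation}\label{eq:meanzero}
\sum_{\g\in\G\bk\Gb}u(\g r)\ =\ 0\qquad\text{for all } r\in\bP^1(\Q).
\end{equation}
We also regard $u$ as a function of column vectors $x=(a,c)^t\in\Z^2$, equal to $u(a/c)$ if $x$ is primitive and to $0$ otherwise. Set
$$
S(c)\ :=\ \sum_{\substack{0\le a<c\\ (a,c)=1}}u(a/c).
$$
The main estimate is as follows.

\begin{thm}\label{thm:main}
There is a $\delta_0>0$ such that, for all $q,H\ge1$,
\begin{equation}\label{eq:main}
\sum_{h\le H}|S(qh)|^2\ \ll\ q^2H^{3-\delta_0}.
\end{equation}
Here $\delta_0$ and the implied constant depend only on $\G$.
\end{thm}

Write $G=\SL_2(\R)$, $n(t)=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$ and $\mathsf a(y)=\operatorname{diag}(y^{1/2},y^{-1/2})$. We fix a Haar measure on $G$ and use it on all quotients, without renormalizing. Let $X$ generate the Lie algebra of $\SO(2)$, and put $\cS(F)=\|F\|_2+\|XF\|_2$. We first record the form in which expansion is used.

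\begin{lem}\label{lem:mix}
There is an $\eta\in(0,1]$, depending only on $\G$, with the following property. Suppose that $\G\cap\G(M)\subset\G'\subset\G$ for some $M$. Let $F_1,F_2$ be smooth functions on $\G'\bk G$, with $\cS(F_i)<\infty$ and $\int F_1=0$. Then for $H\ge1$,
$$
\int_{\G'\bk G}F_1\big(g\,\mathsf a(H^{-2})\big)F_2(g)\,dg\ \ll_\G\ H^{-\eta}\,\cS(F_1)\,\cS(F_2).
$$
\end{lem}

\begin{proof}
By \cite[Theorem 1]{BV}, the Cayley graphs of the reductions modulo $M$ of a finitely generated Zariski dense subgroup of $\SL_2(\Z)$ are expanders, as $M$ runs over all positive integers. Thus the $\G$-representation
$$
\sigma\ =\ \bigoplus_{M}\ell^2_0\big((\G\cap\G(M))\bk\G\big)
$$
has no almost invariant vectors. It is classical that the $G$-representation $L^2_0(\G\bk G)$ has none. For a lattice with this property, induction preserves the absence of almost invariant vectors \cite[Chapter III, 1.11]{Mar}. Hence
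$$
\Pi\ =\ L_0^2(\G\bk G)\oplus\Ind_\G^G\sigma
$$
has no almost invariant vectors, and it contains each $L_0^2(\G'\bk G)$.

For such a representation of $\SL_2(\R)$ there is an $\eta>0$ with
$$
|\langle\Pi(\mathsf a(H^{-2}))\psi_1,\psi_2\rangle|\ \ll\ H^{-\eta}\|\psi_1\|\|\psi_2\|
$$
for all $\SO(2)$-eigenvectors $\psi_1,\psi_2$; see \cite[Chapter V]{HT}. Now expand $F_1$ and $\overline{F_2}$ into such eigenvectors. By Cauchy--Schwarz, the norms of the components of $F_i$ sum to $O(\cS(F_i))$.
\end{proof}

We will apply this to Siegel transforms, scaled according to $q$. Let $\mathcal P_q=\G_0(q)e_1$ be the set of primitive vectors $(a,c)^t$ with $q\mid c$. Let $\G'<\G_0(q)$ have finite index, and let $\beta$ be a $\G'$-invariant function on $\mathcal P_q$ with $|\beta|\le1$. For a smooth $\Psi$ supported in the disc of radius $3$ about $0\in\R^2$, define
\begin{equation}\label{eq:siegel}
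\Psi^\beta(g)\ :=\ \sum_{x\in\mathcal P_q}\beta(x)\,\Psi\big(q^{-1/2}g^{-1}x\big),\qquad g\in\G'\bk G .
\end{equation}

\begin{lem}\label{lem:siegel}
Let $F$ be either $\Psi^\beta$ or its derivative along a fixed element of the Lie algebra of $G$. Then
$$
\|F\|_\infty\ \ll\ \|\Psi\|_{C^1},\qquad
\|F\|_2^2\ \ll\ q\,[\G_0(q):\G']\,\|\Psi\|_{C^1}^2 .
$$
\end{lem}

\begin{proof}
Differentiating \eqref{eq:siegel} replaces $\Psi$ by its derivative along a linear vector field. So in either case $|F(g)|\ll\|\Psi\|_{C^1}\,\nu(g)$, where $\nu(g)$ counts the $x\in\mathcal P_q$ with $|q^{-1/2}g^{-1}x|\le3$.

The vectors being counted are primitive in the unimodular lattice $q^{-1/2}g^{-1}(\Z\oplus q\Z)$. If this lattice has a nonzero vector of length less than $1/3$, then they are all proportional to it, and $\nu(g)\le2$. Otherwise $\nu(g)\ll1$ by packing. Moreover, unfolding shows that $\int_{\G_0(q)\bk G}\nu$ is a constant multiple of the area of a disc of radius $3\sqrt q$. Both bounds follow.
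\end{proof}

These two lemmas give cancellation as $h$ runs over a progression.

\begin{prop}\label{prop:AP}
For any interval $J\subset[1,H]$ and any residue class $h_0\bmod D$, we have
$$
\sum_{\substack{h\in J\\ h\equiv h_0\bmod D}}S(qh)\ \ll_\G\ q\,D^2H^{2-\eta/8}.
$$
\end{prop}

\begin{proof}
Put $\vep=H^{-\eta/8}$. We may assume that $\vep\le1/2$, since $|S(qh)|\le qH$.

The group $\G_0(q)$ preserves the lattice $\Z\oplus q\Z$, so it permutes the $D^2$ homomorphisms from this lattice to $\Z/D\Z$. Let $\G'$ be the stabilizer in $\G\cap\G_0(q)$ of the homomorphism $(a,c)^t\mapsto c/q\bmod D$. Then $\G'$ contains $T$ and $\G\cap\G(qD)$, and
$$
[\G_0(q):\G']\ \ll\ D^2 .
$$
Let $\beta_1(x)=u(x)$ if $c/q\equiv h_0\bmod D$, and $\beta_1(x)=0$ otherwise. This function on $\mathcal P_q$ is $\G'$-invariant.

Choose $W\in C_c^\infty(0,1)$ with $0\le W\le1$ and $W'\ll\vep^{-1}$, so that $W(h/H)=\mathbf 1_J(h)$ for all but $O(\vep H)$ integers $h$. Fix $k\in C_c^\infty(-1,1)$ with $\int k=1$, and set
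$$
\Psi_1(x_1,x_2)\ =\ k(x_1)\,x_2W(x_2),\qquad F_1\ =\ \Psi_1^{\beta_1}.
$$
Thus $\|\Psi_1\|_{C^1}\ll\vep^{-1}$. For $g=n(t)\mathsf a(q^{-1}H^{-2})$, we have
$$
q^{-1/2}g^{-1}(a,c)^t\ =\ \big(H(a-ct),\ c/(qH)\big)^t .
$$
Collecting the terms with given $c$ and given $a\bmod c$, we obtain
\begin{equation}\label{eq:horo}
\int_0^1F_1\big(n(t)\mathsf a(q^{-1}H^{-2})\big)\,dt\ =\ \frac1{qH^2}\sum_{h\equiv h_0\bmod D}S(qh)\,W(h/H).
\end{equation}

Next we check that $\int F_1=0$. Take a multiple $M$ of $qD$ with $\G\cdot\G(M)=\Gb$. Representatives $\g$ of $(\G\cap\G(M))\bk\G(M)$ are then also representatives of $\G\bk\Gb$. They preserve both $\mathcal P_q$ and the condition $c/q\equiv h_0\bmod D$. By \eqref{eq:meanzero}, $\sum_\g F_1(\g g)$ vanishes identically, and we integrate this identity over $\G(M)\bk G$.

We now thicken the horocycle in \eqref{eq:horo}, by the method of Margulis (see \cite{EM}). Let $\mathcal L$ be the group of lower triangular matrices in $G$ with positive diagonal. The map $b\mapsto b^{-1}e_1$ identifies $\mathcal L$ with the right half-plane. In the coordinates $g=n(t)\mathsf a(q^{-1})b$ we have
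$$
q^{-1/2}g^{-1}e_1\ =\ b^{-1}e_1,\qquad dg\ =\ q\,dt\,db,
$$
for a fixed right Haar measure $db$ on $\mathcal L$. Choose a smooth $\Psi_2\ge0$, supported within $\vep^2$ of $e_1$, with
$$
\int_{\mathcal L}\Psi_2(b^{-1}e_1)\,db\ =\ 1,\qquad \|\Psi_2\|_{C^1}\ \ll\ \vep^{-6}.
$$
Let $F_2=\Psi_2^{\beta_2}$, where $\beta_2$ is the indicator function of $\G'e_1$. The stabilizer of $e_1$ in $\G'$ is $\langle T\rangle$, so unfolding gives
\begin{multline*}
\frac1q\int_{\G'\bk G}F_1\big(g\,\mathsf a(H^{-2})\big)F_2(g)\,dg\\
=\ \int_{\mathcal L}\int_0^1F_1\big(n(t)\mathsf a(q^{-1}H^{-2})\,b_H\big)\,dt\ \Psi_2(b^{-1}e_1)\,db,
\end{multline*}
where $b_H=\mathsf a(H^{2})\,b\,\mathsf a(H^{-2})$.

This conjugation divides the lower left entry of $b$ by $H^2$, so $b_H$ is within $O(\vep^2)$ of the identity. By the first bound in Lemma~\ref{lem:siegel}, the right side differs from \eqref{eq:horo} by $O(\vep)$. By Lemma~\ref{lem:mix} and the second bound in Lemma~\ref{lem:siegel}, the left side is
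$$
\ll\ \frac1q\,H^{-\eta}\cdot q^{1/2}D\vep^{-1}\cdot q^{1/2}D\vep^{-6}\ =\ D^2\vep .
$$
So \eqref{eq:horo} is $O(D^2\vep)$. Removing the smoothing changes the sum over $h$ by $O(\vep qH^2)$, and the proposition follows.
\end{proof}

We can now pass from progressions to the mean square.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $z(h)=\overline{S(qh)}/(qH)$ for $1\le h\le H$, and $z(h)=0$ otherwise. Then $|z|\le1$, and we must bound
$$
\Sigma\ :=\ \sum_hz(h)S(qh)\ =\ \frac1{qH}\sum_{h\le H}|S(qh)|^2 .
$$
With $d_q=\operatorname{diag}(1,q)$, we have
$$
S(qh)\ =\ \sum_{0\le a<qh}u\big(d_q\,(a,h)^t\big).
$$

We sort the fractions $a/h\in[0,q)$ according to the Farey dissection of order
$$
K\ =\ \lfloor H^{\eta/64}\rfloor .
$$
Let $V$ be the set of coprime pairs $v=(v_1,v_2)$ with $1\le v_1,v_2\le K<v_1+v_2$. Each $v\in V$ is the pair of denominators of exactly one pair $a_1/v_1<a_2/v_2$ of consecutive Farey fractions of order $K$ in $[0,1]$. Let $g_v=\left(\begin{smallmatrix}a_1&a_2\\v_1&v_2\end{smallmatrix}\right)$, which has determinant $-1$. Every integer vector $(a,h)^t$ with $h\ge1$ and $0\le a<qh$ is then uniquely of the form
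\begin{equation}\label{eq:farey}
T^jg_vw,\qquad 0\le j<q,\quad v\in V,\quad w\in\Z_{\ge1}\times\Z_{\ge0},
\end{equation}
and $h=v\cdot w$. From now on $w$ ranges over $\Z_{\ge1}\times\Z_{\ge0}$.

Let $\Xi$ be the set of integer matrices of determinant $-q$, modulo left multiplication by $\G$. The value $u(\xi w)$ is well defined for $\xi\in\Xi$. For fixed $v$, the $q$ classes $\G d_qT^jg_v$ are distinct, because $d_qT^jd_q^{-1}=n(j/q)$. Let $\alpha_v$ be their indicator function on $\Xi$. Then
\begin{equation}\label{eq:bilinear}
\Sigma\ =\ \sum_{w\in\mathcal W}\ \sum_{\xi\in\Xi}u(\xi w)\sum_{v\in V}\alpha_v(\xi)\,z(v\cdot w),
\end{equation}
where $\mathcal W$ is the set of $w$ such that $v\cdot w\le H$ for some $v\in V$. Since $\max(v_1,v_2)>K/2$, both coordinates of such a $w$ are at most $H$, and one of them is at most $2H/K$. Hence $|\mathcal W|\ll H^2/K$.

We claim that, for each $w$,
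$$
\sum_{\xi\in\Xi}|u(\xi w)|^2\ \le\ q\,[\SL_2(\Z):\G].
$$
The sum vanishes unless $w$ is primitive. In that case we may take $w=e_1$, since right multiplication by $\SL_2(\Z)$ permutes $\Xi$. Modulo $\SL_2(\Z)$, the matrices of determinant $-q$ with primitive first column are represented by $\left(\begin{smallmatrix}1&j\\0&-q\end{smallmatrix}\right)$ with $0\le j<q$. This proves the claim.

Apply Cauchy--Schwarz to \eqref{eq:bilinear} in the pair $(w,\xi)$. As $\sum_\xi\alpha_v(\xi)\alpha_{v'}(\xi)\le q$, we get
\begin{equation}\label{eq:CS}
\Sigma^2\ \ll\ \frac{q^2H^2}K\sum_{v,v'\in V}|R(v,v')|,
\end{equation}
where
$$
R(v,v')\ :=\ \sum_wz(v\cdot w)\,\overline{z(v'\cdot w)} .
$$
By the case $q=1$ of \eqref{eq:farey}, the diagonal contributes
$$
\sum_{v}R(v,v)\ \le\ \#\{(a,h):\ 0\le a<h\le H\}\ \le\ H^2 .
$$

Suppose that $v\ne v'$. These vectors are positive and primitive, so $D=|v_1v_2'-v_2v_1'|$ lies between $1$ and $K^2$. For each $h\le H$, the $w$ with $v\cdot w=h$ form a finite progression with step $(v_2,-v_1)$. Along it, $v'\cdot w$ runs over a progression with difference $D$. By Proposition~\ref{prop:AP}, the sum of $\overline{z(v'\cdot w)}$ over these $w$ is $O(K^4H^{1-\eta/8})$. Summing over $h$ gives $R(v,v')\ll K^4H^{2-\eta/8}$.

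Since $|V|\le K^2$, the inequality \eqref{eq:CS} becomes
$$
\Sigma^2\ \ll\ \frac{q^2H^4}{K}\big(1+K^8H^{-\eta/8}\big)\ \ll\ q^2H^{4-\eta/64}.
$$
This is \eqref{eq:main}, with $\delta_0=\eta/128$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Let $\G=\{\g\in\G_0(N):\lambda(\g)\equiv0\bmod m\}$. This group contains $-1$, $T$, and all $\SL_2(\Z)$-conjugates of $T^N$. Hence the cusp widths of $\Gb\subset\G_0(N)$ divide $N$. Wohlfahrt's theorem \cite{Woh} says that a congruence subgroup containing $-1$, whose cusp widths divide $N$, contains $\G(N)$. As $T\in\Gb$, it follows that $\Gb\supset\G_1(N)$. Since $(m,B)=1$, the map $\lambda$ induces an isomorphism $\G\bk\Gb\to\Z/m\Z$.

By \eqref{eq:period}, the functions $u(r)=e(j[r]/m)$ with $1\le j<m$ therefore satisfy \eqref{eq:meanzero}. Theorem~\ref{thm:main} and \eqref{eq:disc} give
$$
\sum_{h\le H}\big(\varphi(qh)\,\Delta_m(qh)\big)^2\ \ll\ q^2H^{3-\delta_0}.
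$$
So $\varphi(qh)\Delta_m(qh)\le qH^{1-\delta_0/4}$, apart from $O(H^{1-\delta_0/2})$ values of $h$. Discard also those $h$ below $H^{1-\delta_0/16}$. For the rest,
$$
\varphi(qh)\ \ge\ \varphi(q)\varphi(h)\ \gg\ \varphi(q)H^{1-\delta_0/8},
$$
and the theorem holds with $\delta=\delta_0/16$.
\end{proof}

\subsection{A single prime denominator}\label{sec:single}

We turn to Theorem~\ref{thm:2}. As in \cite{KL}, we cut the geodesic from $\infty$ to $a/q$ into two ends and a middle, and decorrelate the ends using expansion. The middle is negligible for the Gaussian law, but it is not negligible modulo $p$, and we cannot control how it depends on the ends. We use only that it is a real number of size about $\sqrt{\log P}$, which allows us to integrate over its possible values.

In this subsection $q\nmid N$ is prime, $\E$ is the average over $1\le a<q$, and implied constants depend only on $E$ and $\Omega$.

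Since $y|f(x+iy)|$ is bounded, $I$ is Lipschitz in the hyperbolic metric. For $\g\in\SL_2(\Z)$, put
$$
I_\g(z)\ =\ I(\g z)-[\g\infty].
$$
By \eqref{eq:period}, this function depends only on $\G_0(N)\g$, that is, on the bottom row of $\g$ as a point of $\bP^1(\Z/N\Z)$. For $b\in\Z$, let $J_b$ be the function $I_\g$ attached to the point $(q:-b)$. It depends only on $b\bmod N$.

Given $a$, define $1\le a^*<q$ by $aa^*\equiv-1\bmod q$. The matrix
$$
\begin{pmatrix}a&-(1+aa^*)/q\\ q&-a^*\end{pmatrix}\ \in\ \SL_2(\Z)
$$
sends $\infty$ to $a/q$, and sends $(a^*+i)/q$ to $(a+i)/q$. Therefore
\begin{equation}\label{eq:exact}
[a/q]\ =\ I\left(\frac{a+i}q\right)-J_{a^*}\left(\frac{a^*+i}q\right).
\end{equation}
For a parameter $L\ge2$, we write $[a/q]=Y(a)+Z(a)$, where
$$
Y(a)\ :=\ I\left(\frac{a+iL}q\right)-J_{a^*}\left(\frac{a^*+iL}q\right).
$$

\begin{lem}\label{lem:middle}
We have $\E\,Z^2\ll\log L$.
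\end{lem}

\begin{proof}
Put $\psi_\g(x)=I_\g(x+i/q)-I_\g(x+iL/q)$. By \eqref{eq:exact}, it suffices to bound the mean square of $\psi_\g(b/q)$ over $0\le b<q$, for each of the finitely many classes $\G_0(N)\g$. By the Lipschitz property, $\psi_\g$ varies by $O(1)$ on intervals of length $1/q$. So this mean square is $\ll1+\int_0^N\psi_\g^2$.

The cusp form $f|\g$ has an expansion $\sum_{n\ge1}b_ne(nz/N)$, with $\sum_{n\le x}|b_n|^2\ll x^2$. By Parseval,
$$
\int_0^N\psi_\g^2\ \ll\ \sum_{n\ge1}\frac{|b_n|^2}{n^2}\,\min\left(1,\frac{nL}q\right)^2e^{-4\pi n/(Nq)} .
$$
The sum of $|b_n|^2/n^2$ over a dyadic block is $O(1)$. There are $O(\log L)$ blocks between $q/L$ and $q$, and the others contribute $O(1)$ in total.
\end{proof}

For the two ends we need expansion with $L$ fixed and $q\to\infty$. This is supplied by the following consequence of the Bourgain--Gamburd method. It is the case $g(x)=-1/x$, $\delta=1/2$ of a theorem of Shkredov.

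\begin{thm}[{\cite[Theorem 3]{Shk}}]\label{thm:shk}
There are absolute constants $\kappa,c_0\in(0,1)$ with the following property. Let $q$ be prime, let $R\le q^{c_0}$ be a sufficiently large integer, and let $U\subset\{1,\dots,R\}^2$ satisfy $|U|\ge R^{3/2}$. Then for all $A_1,A_2\subset\F_q$, the number of solutions to
$$
(x_1+s_1)(x_2+s_2)=-1,\qquad x_i\in A_i,\quad (s_1,s_2)\in U,
$$
is
$$
\frac{|U||A_1||A_2|}q+O\big(\sqrt{|A_1||A_2|}\ |U|^{1-\kappa}\big).
$$
\end{thm}

\begin{prop}\label{prop:ends}
Let $\theta\in[-1,1]$ be rational, with $B\theta\notin\Z$. For each fixed $L$,
$$
\limsup_{q\to\infty}\ |\E\,e(\theta Y)|\ \ll\ L^{-\kappa/2},
$$
with implied constant independent of $\theta$.
\end{prop}

\begin{proof}
We may assume that $L$ is large. Identify $\F_q$ with $\{0,\dots,q-1\}$, and put
$$
f_1(x)=e\left(\theta I\left(\frac{x+iL}q\right)\right),\qquad
f_2(x)=e\left(-\theta J_x\left(\frac{x+iL}q\right)\right),
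$$
so that $e(\theta Y(a))=f_1(a)f_2(a^*)$. Let $R=\lfloor\sqrt L\rfloor$, and let $U$ consist of the pairs in $\{1,\dots,R\}^2$ with $N\mid s_2$. For $(s_1,s_2)\in U$, the Lipschitz property gives
$$
f_i(x-s_i)\ =\ f_i(x)+O(R/L),\qquad R\le x<q .
$$
Hence
\begin{multline*}
\sum_{a}f_1(a)f_2(a^*)\ =\ \frac1{|U|}\sum_{(s_1,s_2)\in U}\sum_af_1(a-s_1)f_2(a^*-s_2)\\
+O(qL^{-1/2}+R).
\end{multline*}
Each $f_i$ is a linear combination of four functions with values in $[0,1]$, and each of these is the average of the indicator functions of its superlevel sets. So Theorem~\ref{thm:shk} evaluates the average over $U$, for large $q$, as
$$
\frac1q\Big(\sum_xf_1(x)\Big)\Big(\sum_xf_2(x)\Big)+O(qL^{-\kappa/2}).
$$

It remains to bound
$$
\frac1q\sum_xf_1(x)\ =\ \int_0^1e\big(\theta I(t+iL/q)\big)\,dt+O(1/L).
$$
By \eqref{eq:period}, the bounded continuous function $e(\theta I)$ transforms under $\G_0(N)$ by the character $e(\theta\lambda)$. This character has finite order, is trivial on $T$, and is nontrivial because $B\theta\notin\Z$. Thus $e(\theta I)$ has mean zero on the quotient of the upper half-plane by its kernel. Long closed horocycles equidistribute on this finite-area surface \cite{Sar}, so the integral tends to $0$ as $q\to\infty$.
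\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Let $\Theta\subset(0,1)$ be the set of fractions $j/m$ in the statement, so that $|\Theta|\le P^2$. The difference of two distinct elements of $\Theta$ is not an integer, and its denominator is coprime to $B$. Take $L=CP^{4/\kappa}$ with $C$ a large constant. By Proposition~\ref{prop:ends}, for all primes $q\ge q_0(P)$ we have
$$
\big|\E\,e\big((\theta-\theta')Y\big)\big|\ \le\ P^{-2},\qquad\theta\ne\theta'\text{ in }\Theta .
$$

Let $\Phi(t)=\sum_{\theta\in\Theta}z_\theta\,e(\theta t)$, with $\sum|z_\theta|^2=1$. By duality, it suffices to show that
\begin{equation}\label{eq:dual}
|\E\,\Phi(Y+Z)|^2\ \ll\ \sqrt{\log P}.
\end{equation}
Expanding the square, we find for every real $\tau$ that
$$
\E\,|\Phi(Y+\tau)|^2\ \le\ 1+P^{-2}\Big(\sum_\theta|z_\theta|\Big)^2\ \le\ 2 .
$$
In the same way, $\E\,|\Phi'(Y+\tau)|^2\le8\pi^2$.

Put $\omega(t)=(1+t^2/\log L)^{-1}$. By Cauchy--Schwarz and Lemma~\ref{lem:middle},
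\begin{align*}
|\E\,\Phi(Y+Z)|^2\ &\le\ \E\big[\omega(Z)^{-1}\big]\ \E\big[\omega(Z)|\Phi(Y+Z)|^2\big]\\
&\ll\ \E\big[\omega(Z)|\Phi(Y+Z)|^2\big].
\end{align*}
As in Gallagher's proof of the large sieve \cite{Gal}, we use the inequality
$$
|\Phi(t)|^2\ \le\ \int_t^{t+1}\big(2|\Phi|^2+|\Phi'|^2\big).
$$
Since $\omega(t)\ll\omega(\tau)$ for $|t-\tau|\le1$, it gives, for each $a$,
$$
\omega(Z)|\Phi(Y+Z)|^2\ \ll\ \int_\R\omega(\tau)\big(|\Phi(Y+\tau)|^2+|\Phi'(Y+\tau)|^2\big)\,d\tau .
$$
The right side no longer involves $Z$, and its average over $a$ is
$$
\ll\ \int_\R\omega\ \ll\ \sqrt{\log L}\ \ll\ \sqrt{\log P}.
$$
This proves \eqref{eq:dual}. The last assertion of the theorem follows from \eqref{eq:disc}.
\end{proof}

\subsection{Other covers}

Theorem~\ref{thm:main} also applies to the distribution of cusps in noncongruence covers studied in \cite{HY}. Let $\G\ni T$ be any finite-index subgroup of $\SL_2(\Z)$. Let $\mathfrak a\subset\bP^1(\Q)$ be a $\G$-orbit, and let $\overline{\mathfrak a}$ be the $\Gb$-orbit containing it. For $r\in\overline{\mathfrak a}$, the proportion $\pi_{\mathfrak a}$ of cosets $\g\in\G\bk\Gb$ with $\g r\in\mathfrak a$ does not depend on $r$. Hence
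$$
u\ =\ \mathbf 1_{\mathfrak a}-\pi_{\mathfrak a}\mathbf 1_{\overline{\mathfrak a}}
$$
satisfies \eqref{eq:meanzero}. Write $\mathcal N_{\mathfrak a}(c)$ for the number of reduced fractions $a/c\in[0,1)$ lying in $\mathfrak a$, and similarly for $\overline{\mathfrak a}$. We conclude that
$$
\sum_{h\le H}\big|\mathcal N_{\mathfrak a}(qh)-\pi_{\mathfrak a}\,\mathcal N_{\overline{\mathfrak a}}(qh)\big|^2\ \ll_\G\ q^2H^{3-\delta_0}.
$$
For the abelian covers of \cite{HY}, we have $\pi_{\mathfrak a}=1/[\Gb:\G]$. These are the frequencies predicted at the denominators $p^n$ by the single-coordinate case of \cite[Conjecture 1.1]{HY}. The estimate above gives them, uniformly in $n$, at $p^nh$ for almost all $h\le H$ as $H\to\infty$. It does not give the case $h=1$.

\end{document}
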